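\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\La}{\Lambda}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\Consv}{\operatorname{Consv}^\phi(S)}
\newcommand{\Cu}{C^0_\unif(S^X)}
\newcommand{\Zu}{Z^1_\unif(S^X)}

\begin{document}

\setcounter{tocdepth}{1}
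\title[Closed Uniform Forms via M\"obius Inversion]
{Varadhan's Decomposition of Closed Uniform Forms via M\"obius Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Bannai, Kametani and
Sasada on the decomposition of shift-invariant closed uniform forms for large
scale interacting systems. The proof rests on the fact that M\"obius inversion
commutes with permutations of the vertices. We use this to write a potential of
a closed uniform form as the sum of a uniform function and a function which
depends only on the number of particles in each state. The second summand is
then treated by linear algebra. The argument is self-contained, covers every
case of the original theorem, and needs the interaction only to be
\emph{exchangeable} instead of irreducibly quantified.
\end{abstract}

\subjclass[2020]{Primary: 82C22, Secondary: 05C63}
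\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

The theory of hydrodynamic limits derives macroscopic evolution equations from
the random motion of a large number of particles. For \emph{nongradient}
systems, the standard method is that of Varadhan \cite{Var93} (see also
\cite[Chapter 7]{KL99}). It requires a description of the shift-invariant closed
forms on the configuration space modulo the exact ones. Bannai, Kametani and
Sasada \cite{BKS} isolated the algebraic part of this problem. They introduced
\emph{uniform} functions and forms, and proved for a wide class of graphs and
interactions that the quotient is the space of homomorphisms from the group of
shifts to the conserved quantities. Bannai and Sasada \cite{BS21} then used this
theorem to obtain Varadhan's decomposition of $L^2$-forms for many models at
once.

The difficult step in \cite{BKS} is to show that every closed uniform form has
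a uniform potential. The purpose of this article is to give a simpler proof of
this step, and hence of the theorem. We use the definitions of \cite{BKS}, but
none of its results.

In \S\ref{subsec: model}, we recall the model. In \S\ref{subsec: main}, we state
the theorem and discuss earlier work. In \S\ref{subsec: overview}, we outline
the proof.

\subsection{The Interacting System}\label{subsec: model}

In this subsection, we recall the setting of \cite{BKS}. A \emph{locale}
$X=(X,E)$ is a connected, locally finite, simple graph, in which each edge
$e=(x,y)\in E$ comes with its opposite $\bar e=(y,x)$. We write $d$ for the graph
distance. For $R>0$, we let $B(x,R):=\{z\in X\mid d(x,z)\le R\}$ be the ball of
radius $R$, and we put $B(e,R):=B(x,R)\cup B(y,R)$. Balls are finite and
connected.

\begin{definition}\label{def: transferable}
A locale $X$ is \emph{weakly transferable} if it is infinite and, for every ball
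$B$, all connected components of $X\setminus B$ are infinite. It is
\emph{transferable} if in addition one of the following holds.
\begin{enumerate}
\item[(a)] The complement of some ball has at least three components.
\item[(b)] There are balls of arbitrarily large radius with connected
complement.
\end{enumerate}
\end{definition}

For example, $\bbZ^d$ is transferable for $d>1$, while $\bbZ$ is only weakly
transferable.

Let $S$ be a set of \emph{states}, possibly infinite, with a base state $*$. For
a map $\phi\colon S\times S\to S\times S$, let $\bar\phi$ be its conjugate by the
exchange of the two factors. We call $\phi$ an \emph{interaction} if
$\bar\phi(\phi(p))=p$ whenever $\phi(p)\ne p$. The support of a configuration
$\eta\in S^X$ is $\Supp(\eta):=\{x\mid\eta_x\neq*\}$, and $S^X_*$ is the set of
configurations with finite support. All configurations below belong to $S^X_*$.
The one with empty support is denoted by $\star$. For $e=(x,y)\in E$, the
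configuration $\eta^e$ is obtained from $\eta$ by replacing $(\eta_x,\eta_y)$
with $\phi(\eta_x,\eta_y)$. The pairs $(\eta,\eta^e)$ are called
\emph{transitions}. They make $S^X_*$ a symmetric directed graph.

For $\xi\colon S\to\bbR$ with $\xi(*)=0$, we let
$\xi_X(\eta):=\sum_{x\in X}\xi(\eta_x)$. Such a function $\xi$ is a
\emph{conserved quantity} if $\xi(s')+\xi(t')=\xi(s)+\xi(t)$ whenever
$(s',t')=\phi(s,t)$. The conserved quantities form an $\bbR$-linear space
$\Consv$, whose dimension is denoted by $c_\phi$.

\begin{definition}
Let $\phi$ be an interaction.
\begin{enumerate}
\item It is \emph{irreducibly quantified} if, on every finite locale $Y$, any
$\eta,\eta'\in S^Y$ with $\xi_Y(\eta)=\xi_Y(\eta')$ for all $\xi\in\Consv$ are
joined by a path of transitions.
\item It is \emph{simple} if $c_\phi=1$ and the values of a nonzero conserved
quantity generate a monoid isomorphic to $\mathbb N$ or $\bbZ$.
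\item It is \emph{exchangeable} if every pair $(s,t)$ is taken to $(t,s)$ by
some finite composition of $\phi$ and $\bar\phi$, which may depend on the pair.
\end{enumerate}
\end{definition}

Applying (1) to the locale with two vertices, we see that \emph{an irreducibly
quantified interaction is exchangeable}.

\subsection{Main Theorem and Relation to Earlier Work}\label{subsec: main}

Let $\Cu$ be the space of uniform functions vanishing at $\star$, let $\Zu$ be
the space of closed uniform forms, and let $\partial\colon\Cu\to\Zu$ be the
differential (see \S\ref{subsec: forms} for the definitions). If a group $G$
acts on $X$ by graph automorphisms, then we let
\[
\cC:=\Zu^G,\qquad \cE:=\partial\bigl(\Cu^G\bigr).
\]

\begin{thmint}[=Theorem \ref{thm: main}]\label{thm: A}
Let $\phi$ be an exchangeable interaction, and let $X$ be a weakly transferable
locale with a free action of a group $G$. Assume that $X$ is transferable or
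that $c_\phi\le1$. Then there is a canonical isomorphism
\[
\cC/\cE\cong\Hom(G,\Consv),
\]
and each fundamental domain for the action determines a decomposition
\[
\cC\cong\cE\oplus\Hom(G,\Consv).
\]
\end{thmint}

The main theorem \cite[Theorem 1]{BKS} is the special case in which
``exchangeable'' is replaced by ``irreducibly quantified'', and ``$c_\phi\le1$''
by ``$\phi$ is simple''.

The proof in \cite{BKS} starts from an arbitrary potential $f$ of a closed
uniform form. It measures the failure of $f$ to be additive over distant
regions by a pairing $h_f$ on the monoid of values of the conserved quantities.
It then shows that $h_f$ is well defined, by classifying pairs of balls; that
$h_f$ is a $2$-cocycle; that the associated extension of monoids splits; and
that a potential with vanishing pairing is uniform. These steps occupy
\S\S3.3--5.1 of \cite{BKS}. The version for general crystal lattices in
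\cite{BS22} is also built on this pairing. Our proof uses no pairing on the
monoid, no $2$-cocycle and no extension, and the potential that we construct is
uniform by definition.

Several ingredients are taken from earlier work. The M\"obius transform is the
expansion by exact supports of \cite[Proposition 3.3]{BKS} written in closed
form. Its use for finding potentials of finite range is familiar from
Grimmett's proof \cite{Gri73} of the Hammersley--Clifford theorem. That
exchanges of sites act separately on each degree of such an expansion underlies
the self-duality of the symmetric exclusion process \cite{Spi70}, and Savu
\cite{Sav05} studied closed forms for Ginzburg--Landau models through the
analogous Hermite expansion. The idea of moving one cluster of particles while
a distant one stays fixed, and of reversing two clusters by means of a third
component, is from \cite[\S3.3 and \S4.4]{BKS}. We apply it to single particles
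and to the M\"obius transform. Finally, the two easy steps are not new and are
included for completeness. These are the computation of $\Ker\partial$, which is
\cite[Theorem 3.7]{BKS} and was extended to exchangeable interactions in
\cite[Theorem 1.3]{BS24}, and the passage to $G$-invariants, which follows
\cite[\S5.3]{BKS}.

\subsection{Overview}\label{subsec: overview}

As in \cite{BKS}, we deduce Theorem \ref{thm: A} from a computation of the
\emph{uniform cohomology}, that is, of the kernel $H^0_\unif(S^X)$ and the
cokernel $H^1_\unif(S^X)$ of $\partial\colon\Cu\to\Zu$. The following contains
\cite[Theorem 6]{BKS}.

\begin{thmint}[=Theorem \ref{thm: cohomology}]\label{thm: B}
Let $\phi$ be exchangeable and let $X$ be weakly transferable. If $X$ is
transferable or $c_\phi\le1$, then $H^0_\unif(S^X)\cong\Consv$ and
$H^1_\unif(S^X)=\{0\}$.
\end{thmint}

In \S\ref{sec: uniform}, we introduce the M\"obius transform $\hat f$ of a
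function $f$. The function $f$ is uniform exactly when $\hat f$ vanishes on
configurations of large diameter. In \S\ref{sec: key}, we assume only that
$\partial f$ is uniform. Then $\hat f$ does not change when two adjacent states
are exchanged, provided that some particle is far away. It follows that on
configurations of large diameter, $\hat f$ does not depend on the positions of
the particles at all (Proposition \ref{prop: key}). Hence $f$ is the sum of a
uniform function and a permutation invariant function. The latter has the same
differential as a function $\sum_x\lambda(\eta_x)$ (Proposition
\ref{prop: symmetric}). In \S\ref{sec: main}, we combine these facts to prove
both theorems.

\section{Uniform Functions and the M\"obius Transform}\label{sec: uniform}

In this section, we recall uniform functions and forms and compute the kernel
of the differential. From now on, $X$ is an infinite locale and $\phi$ is
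exchangeable.

\subsection{Functions and Forms on the Configuration Space}\label{subsec: forms}

A \emph{function} will mean a map $f\colon S^X_*\to\bbR$. For $W\subset X$, let
$\eta|_W$ be the configuration equal to $\eta$ on $W$ and to $*$ elsewhere. We
say that $f$ \emph{depends only on $W$} if $f(\eta)=f(\eta|_W)$ for all $\eta$.

A \emph{form} is a real valued map $\omega$ on the transitions such that
$\omega(\eta',\eta)=-\omega(\eta,\eta')$. We write
$\omega_e(\eta):=\omega(\eta,\eta^e)$. The differential of a function $f$ is the
form $\partial f$ with components $\nabla_ef(\eta):=f(\eta^e)-f(\eta)$. A form is
\emph{closed} if its sum along every closed path is zero. Every $\partial f$ is
closed. Conversely, a closed form $\omega$ equals $\partial f$, where $f(\eta)$
is the sum of $\omega$ along a path to $\eta$ from a fixed configuration in the
component of $\eta$.

\begin{definition}\label{def: uniform}
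A function $f$ is \emph{uniform} if for some $R>0$ it can be written as
$f=\sum_\La f_\La$, the sum being over finite $\La\subset X$, where $f_\La$
depends only on $\La$, vanishes at $\eta$ unless $\La\subset\Supp(\eta)$, and is
zero if $\diam(\La)>R$. A form $\omega$ is \emph{$R$-uniform} if $\omega_e$
depends only on $B(e,R)$ for every $e\in E$, and is \emph{uniform} if it is
$R$-uniform for some $R>0$.
\end{definition}

If $f$ is uniform with constant $R$, then $\partial f$ is $R$-uniform. Indeed,
$\nabla_ef_\La=0$ unless $\La$ meets $e$ and $\diam(\La)\le R$, and in that case
$\La\subset B(e,R)$. Thus $\partial$ maps $\Cu$ to $\Zu$.

We say that $\eta$ has a \emph{particle} in state $\eta_x$ at each
$x\in\Supp(\eta)$, and we write $\diam(\eta)$ for the diameter of $\Supp(\eta)$.
A permutation $\pi$ of the set $X$ acts on functions by
$(\pi f)(\eta):=f(\eta\circ\pi)$, where $(\eta\circ\pi)_x=\eta_{\pi(x)}$. If
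$\pi$ moves only finitely many vertices, then we call $\eta\circ\pi$ a
\emph{rearrangement} of $\eta$. Two configurations are rearrangements of each
other exactly when they have the same number of particles in each state. A
function is \emph{symmetric} if it is invariant under rearrangement.

Let $\pi_e$ be the transposition of the two ends of an edge $e$. If $Y\subset X$
is connected, then any permutation of finitely many vertices of $Y$ is a product
of transpositions $\pi_e$ along edges of $Y$.

\begin{lemma}\label{lem: exchange}
If $\partial f$ is $R$-uniform, then $\pi_ef-f$ depends only on $B(e,R)$ for
every $e\in E$. If $\partial f=0$, then $f$ is symmetric.
\end{lemma}

\begin{proof}
Let $e=(x,y)$. By exchangeability, there are $e_1,\dots,e_N\in\{e,\bar e\}$,
depending only on $(\eta_x,\eta_y)$, such that the sequence $\eta^0:=\eta$,
$\eta^i:=(\eta^{i-1})^{e_i}$ ends at $\eta^N=\eta\circ\pi_e$. Then
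\[
(\pi_ef-f)(\eta)=\sum_{i=1}^N\nabla_{e_i}f(\eta^{i-1}).
\]
Restricting $\eta$ to $B(e,R)$ restricts each $\eta^i$ to $B(e,R)$, which does
not change the right hand side. If $\partial f=0$, then $\pi_ef=f$ for all $e$,
hence $f$ is symmetric since $X$ is connected.
\end{proof}

\subsection{The M\"obius Transform}

We define the \emph{M\"obius transform} of a function $f$ by
\begin{equation}\label{eq: transform}
\hat f(\eta):=\sum_{\La\subset\Supp(\eta)}
(-1)^{|\Supp(\eta)\setminus\La|}f(\eta|_\La).
\end{equation}
By inclusion--exclusion, $f\mapsto\hat f$ is a linear bijection of the space of
functions, with inverse given by
\begin{equation}\label{eq: inversion}
f(\eta)=\sum_{\La\subset\Supp(\eta)}\hat f(\eta|_\La).
\end{equation}

\begin{lemma}\label{lem: transform}
The M\"obius transform has the following properties.
\begin{enumerate}
\item It commutes with permutations of $X$. In particular, $f$ is symmetric if
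and only if $\hat f$ is symmetric.
\item If $f$ depends only on $W$, then $\hat f(\eta)=0$ unless
$\Supp(\eta)\subset W$.
\item A function $f$ is uniform if and only if there is $R>0$ such that
$\hat f(\eta)=0$ whenever $\diam(\eta)>R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because \eqref{eq: transform} uses only the set $X$ and not
its edges. For (2), if $x\in\Supp(\eta)\setminus W$, then the terms of
\eqref{eq: transform} for $\La\not\ni x$ and for $\La\cup\{x\}$ cancel. For (3),
an expansion as in Definition \ref{def: uniform} gives
$f(\eta)=\sum_{\La\subset\Supp(\eta)}f_\La(\eta|_\La)$, so that
$\hat f(\eta)=f_{\Supp(\eta)}(\eta)$ by \eqref{eq: inversion}. Conversely, we
obtain such an expansion by letting $f_\La(\eta):=\hat f(\eta|_\La)$ if
$\La\subset\Supp(\eta)$ and $f_\La(\eta):=0$ otherwise.
\end{proof}

\begin{proposition}\label{prop: kernel}
The map $\xi\mapsto\xi_X$ is an isomorphism from $\Consv$ onto the kernel of
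$\partial\colon\Cu\to\Zu$.
\end{proposition}

\begin{proof}
Let $\xi\colon S\to\bbR$ satisfy $\xi(*)=0$. Then $\xi_X$ lies in $\Cu$ and
determines $\xi$, and $\partial\xi_X=0$ if and only if $\xi$ is conserved. It
remains to show that any $f\in\Cu$ with $\partial f=0$ has the form $\xi_X$. By
Lemmas \ref{lem: exchange} and \ref{lem: transform}, $\hat f$ is symmetric and
vanishes on configurations of large diameter. A configuration with at least two
particles has rearrangements of arbitrarily large diameter, so $\hat f$ vanishes
on it. Also $\hat f(\star)=0$. Hence \eqref{eq: inversion} gives $f=\xi_X$, where
$\xi(s)$ is the value of $\hat f$ on a single particle in state $s$.
\end{proof}

\section{Functions with Uniform Differentials}\label{sec: key}

In this section, we prove the two propositions from which we will construct a
uniform potential.

\subsection{Rearrangement of Particles}

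The purpose of this subsection is to prove the following.

\begin{proposition}\label{prop: key}
Let $X$ be weakly transferable, and assume that $X$ is transferable or that
$c_\phi\le1$. If $\partial f$ is uniform, then there is $R>0$ such that
$\hat f(\eta)=\hat f(\eta')$ whenever $\eta$ and $\eta'$ are rearrangements of
each other and both have diameter greater than $2R$.
\end{proposition}

We first show that any one particle allows us to move the particles far from
it.

\begin{lemma}\label{lem: pivot}
Suppose that $\partial f$ is $R$-uniform. Let $x\in\Supp(\eta)$, let $Y$ be a
connected subset of $X\setminus B(x,R)$, and let $\pi$ permute finitely many
vertices of $Y$. Then $\hat f(\eta\circ\pi)=\hat f(\eta)$.
\end{lemma}

\begin{proof}
Transpositions along edges of $Y$ leave the particle at $x$ in place, so we may
assume that $\pi=\pi_e$ for such an edge. By Lemma \ref{lem: transform}~(1), the
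difference $\hat f(\eta\circ\pi_e)-\hat f(\eta)$ is the value at $\eta$ of the
transform of $\pi_ef-f$. By Lemma \ref{lem: exchange}, the function $\pi_ef-f$
depends only on $B(e,R)$, which does not contain $x$. Hence the difference is
zero by Lemma \ref{lem: transform}~(2).
\end{proof}

We call the passage from $\eta$ to $\eta\circ\pi$ in Lemma \ref{lem: pivot} a
\emph{move with pivot $x$}. We write $\eta\approx\eta'$ if $\eta$ and $\eta'$ are
related by a sequence of moves, in which case $\hat f(\eta)=\hat f(\eta')$. For
$s\ne*$, we denote by $[s]_x$ the configuration with a single particle, in state
$s$ at $x$. We use $+$ for the union of configurations with disjoint supports.

\begin{proof}[Proof of Proposition \ref{prop: key}]
Choose a ball $B=B(o,R)$ with $R$ so large that $\partial f$ is $R$-uniform. If
$X$ is transferable, then we choose it so that $X\setminus B$ does not have
exactly two components. This is clearly possible in case (b) of Definition
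\ref{def: transferable}. It is possible in case (a) because enlarging a ball
neither removes nor joins infinite components of its complement.

Let $\eta,\eta'$ be as in the statement. Take a ball $K=B(o,L)$ with $L\ge R+1$
which contains both supports. We call a vertex $y$ \emph{remote} if
$d(o,y)>L+R$. Then $B(y,R)$ is disjoint from $K$, so a particle at $y$ is a pivot
for every permutation of $K$. Each component of $X\setminus B$ meets $K$, since
it contains a neighbor of $B$. It also contains a remote vertex, since it is
infinite.

Select two particles of $\eta$, in states $s$ and $t$. Since $\diam(\eta)>2R$,
the second lies outside $B(x,R)$ for some $x\in\Supp(\eta)$. Its component in
$X\setminus B(x,R)$ is infinite, so with pivot $x$ we can move it to a remote
vertex $y$. In the same way, we move a particle of $\eta'$ in state $t$ to a
remote vertex $y'$. Permuting $K$ in each configuration, we obtain
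\[
\eta\approx\zeta+[s]_o+[t]_y,\qquad \eta'\approx\zeta+[s]_o+[t]_{y'}
\]
with the same $\zeta$, supported in $K\setminus\{o\}$. Let $Y$ and $Y'$ be the
components of $y$ and $y'$ in $X\setminus B$. If $Y=Y'$, then a move with pivot
$o$ gives $\eta\approx\eta'$.

Suppose that $Y\ne Y'$. The ball $B(y,R)$ is connected and disjoint from $K$.
Hence it lies in $Y$ and is disjoint from the connected set $K\cup Y'$. With
pivot $y$, we can therefore move the particle at $o$ to $y'$. Likewise, with
pivot $y'$, we can then move the particle at $y$ to $o$. This proves
\begin{equation}\label{eq: relay}
\zeta+[s]_o+[t]_y\approx\zeta+[t]_o+[s]_{y'}
\end{equation}
for any states $s,t\ne*$ and any remote $y,y'$ in different components. We now
distinguish three cases.

\smallskip
\emph{Case 1: $X\setminus B$ has a third component.}
Take a remote vertex $y''$ in it. Applying \eqref{eq: relay} twice, we have
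$\eta\approx\zeta+[t]_o+[s]_{y''}\approx\eta'$. By our choice of $B$, this
completes the proof when $X$ is transferable.

\smallskip
\emph{Case 2: $\eta$ has a third particle}, that is, $\zeta\ne\star$.
We start from the right hand side of \eqref{eq: relay}. With pivot $y'$, bring
the particle at $o$ to a vertex $z\in K\cap Y'$ and a particle of $\zeta$ to $o$.
With pivot $o$, exchange the particles at $z$ and $y'$. The state at $y'$ is now
$t$, and a permutation of $K$ with pivot $y'$ gives $\zeta+[s]_o+[t]_{y'}$. Hence
$\eta\approx\eta'$. This completes the proof for all configurations with at
least three particles.

\smallskip
\emph{Case 3: $X\setminus B$ has two components and $\eta$ has two particles.}
Then $X$ is not transferable, so $c_\phi\le1$. For arbitrary $s,t\neq*$, let
\[
a(s,t):=\hat f([s]_o+[t]_y)-\hat f([s]_o+[t]_{y'}),\qquad a(*,t):=0.
\]
We have to show that $a(s,t)=0$. By \eqref{eq: relay}, we have $a(s,t)=-a(t,s)$.
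Fix an edge $e=(o,o')$. For any configuration $\rho$ supported in $\{o,o'\}$,
formula \eqref{eq: inversion} gives
\[
f(\rho+[t]_y)-f(\rho+[t]_{y'})
=\hat f([t]_y)-\hat f([t]_{y'})+a(\rho_o,t)+a(\rho_{o'},t).
\]
Indeed, the terms without the remote particle cancel, the terms with three
particles cancel by Case 2, and in the remaining terms the remote pivot lets us
move a particle from $o'$ to $o$. The left hand side is unchanged when $\rho$ is
replaced by $\rho^e$, because $\nabla_ef$ depends only on $B(e,R)\subset K$.
Hence $a(\cdot,t)$ is a conserved quantity for every $t\neq*$. Since
$c_\phi\le1$, the functions $a(\cdot,s)$ and $a(\cdot,t)$ are linearly dependent.
Together with antisymmetry, this gives
\[
0=a(s,s)a(t,t)-a(s,t)a(t,s)=a(s,t)^2.\qedhere
\]
\end{proof}

\begin{remark}
The assumption $c_\phi\le1$ is used only for the last equality, and it cannot be
omitted. The counterexample of \cite[Appendix B.2]{BKS}, for the exclusion
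process with two species on $\bbZ$, is the function
$\sum_{x<y}\mathbf 1_{\{\eta_x=1,\,\eta_y=2\}}$. For this function,
$a(1,2)=\pm1$.
\end{remark}

\subsection{Symmetric Functions}

In this subsection, we find a uniform potential for the differential of a
symmetric function.

\begin{proposition}\label{prop: symmetric}
If $h$ is symmetric and $\partial h$ is uniform, then
$\partial h=\partial\lambda_X$ for some $\lambda\colon S\to\bbR$ with
$\lambda(*)=0$.
\end{proposition}

\begin{proof}
Suppose that $\partial h$ is $R$-uniform, and let $e=(x,y)\in E$. By symmetry,
$\nabla_eh(\eta)$ does not change if we move all the particles of $\eta$ outside
$\{x,y\}$ to vertices outside $B(e,R)$. By uniformity, we may then delete them.
Hence $\nabla_eh(\eta)=c(\eta_x,\eta_y)$ for a function
$c\colon S\times S\to\bbR$, which by symmetry does not depend on $e$.

Let $V$ be the $\bbQ$-linear space with basis $(u_s)_{s\ne*}$, and let $u_*:=0$.
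For $p=(s,t)$ with $\phi(p)=(s',t')$, the vector
\[
v(p):=u_{s'}+u_{t'}-u_s-u_t
\]
records the change in the number of particles in each state. It suffices to
find a $\bbQ$-linear map $\ell\colon V\to\bbR$ with $\ell(v(p))=c(p)$ for all $p$,
since we may then take $\lambda(s):=\ell(u_s)$. Such a map exists provided that
every $\bbQ$-linear relation among the $v(p)$ also holds among the $c(p)$.

After clearing denominators, we may write any relation as
$\sum_iv(p_i)=\sum_jv(q_j)$, with repetitions allowed. Since $X$ is an infinite
locale, there is a configuration $\eta$ which carries all the pairs $p_i$ and
$q_j$ on pairwise disjoint edges. Apply $\phi$ either on all the edges carrying
the $p_i$, or on all the edges carrying the $q_j$. By the relation, the two
resulting configurations are rearrangements of each other. Since $h$ is
symmetric, we have $h(\eta)+\sum_ic(p_i)=h(\eta)+\sum_jc(q_j)$, as required.
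\end{proof}

\section{Uniform Cohomology and the Decomposition Theorem}\label{sec: main}

In this section, we prove the two theorems stated in the introduction.

\subsection{Calculation of the Uniform Cohomology}

\begin{theorem}\label{thm: cohomology}
Let $\phi$ be exchangeable and let $X$ be weakly transferable. If $X$ is
transferable or $c_\phi\le1$, then the sequence
\[
0\longrightarrow\Consv\xrightarrow{\ \xi\mapsto\xi_X\ }\Cu
\xrightarrow{\ \partial\ }\Zu\longrightarrow0
\]
is exact.
\end{theorem}

\begin{proof}
By Proposition \ref{prop: kernel}, only the surjectivity of $\partial$ remains.
Let $\omega\in\Zu$, write $\omega=\partial f$ for a function $f$ with
$f(\star)=0$, and take $R$ as in Proposition \ref{prop: key}. We define a function
$h$ through its transform. If $\eta$ has at most one particle, then we let
$\hat h(\eta):=0$. Otherwise $\eta$ has a rearrangement $\eta'$ of diameter
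greater than $2R$, and we let $\hat h(\eta):=\hat f(\eta')$. By Proposition
\ref{prop: key}, this does not depend on the choice of $\eta'$.

By construction, $\hat h$ is symmetric, and $\hat f-\hat h$ vanishes on
configurations of diameter greater than $2R$. Hence by Lemma
\ref{lem: transform}, $h$ is symmetric and $f-h\in\Cu$. In particular,
$\partial h=\omega-\partial(f-h)$ is uniform, so Proposition
\ref{prop: symmetric} gives $\partial h=\partial\lambda_X$. Then $f-h+\lambda_X$
lies in $\Cu$ and has differential $\omega$.
\end{proof}

\subsection{Group Action and the Main Theorem}

Let $G$ act on $X$ by graph automorphisms. Then $G$ acts on functions as in
\S\ref{subsec: forms}, and on forms by
$(\sigma\omega)(\eta,\eta'):=\omega(\eta\circ\sigma,\eta'\circ\sigma)$. These
actions preserve $\Cu$ and $\Zu$, commute with $\partial$, and fix each $\xi_X$.
A \emph{fundamental domain} is a set $\La_0\subset X$ containing exactly one
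vertex of each orbit.

\begin{theorem}\label{thm: main}
Let $X$ and $\phi$ be as in Theorem \ref{thm: cohomology}, and suppose that $G$
acts freely on $X$. Then there is a canonical exact sequence
\[
0\longrightarrow\cE\longrightarrow\cC\xrightarrow{\ \delta\ }\Hom(G,\Consv)
\longrightarrow0,
\]
and each fundamental domain determines an $\bbR$-linear section of $\delta$.
\end{theorem}

\begin{proof}
Let $\omega\in\cC$. By Theorem \ref{thm: cohomology}, we have $\omega=\partial f$
for some $f\in\Cu$, unique up to adding $\xi_X$ with $\xi\in\Consv$. For
$\sigma\in G$, we have $\partial(f-\sigma f)=0$, hence
\[
f-\sigma f=\psi(\sigma)_X
\]
for a unique $\psi(\sigma)\in\Consv$. Since $G$ fixes each $\xi_X$, the map $\psi$
is independent of the choice of $f$, and the identity
$f-\sigma\tau f=(f-\sigma f)+\sigma(f-\tau f)$ shows that $\psi$ is a
homomorphism. We let $\delta(\omega):=\psi$. Then $\delta$ is linear, and
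$\delta(\omega)=0$ if and only if $f$ is $G$-invariant. Hence $\Ker\delta=\cE$.

Next, let $\La_0$ be a fundamental domain and let $\psi\in\Hom(G,\Consv)$. Since
the action is free, each $x\in X$ lies in $\tau_x\La_0$ for a unique
$\tau_x\in G$, and $\tau_{\sigma x}=\sigma\tau_x$. The function
\[
\theta_\psi(\eta):=\sum_{x\in X}\psi(\tau_x)(\eta_x)
\]
belongs to $\Cu$, and
\[
(\sigma\theta_\psi)(\eta)=\sum_{x\in X}\psi(\tau_x)(\eta_{\sigma x})
=\sum_{x\in X}\psi(\sigma^{-1}\tau_x)(\eta_x)
=\theta_\psi(\eta)-\psi(\sigma)_X(\eta).
\]
Thus $\partial\theta_\psi\in\cC$ and $\delta(\partial\theta_\psi)=\psi$, so
$\psi\mapsto\partial\theta_\psi$ is a linear section of $\delta$.
\end{proof}

This proves Theorem \ref{thm: A}. We also recover \cite[Corollary 2]{BKS}.

\begin{corollary}
In Theorem \ref{thm: main}, suppose that the abelianization $G^{\mathrm{ab}}$ has
finite rank $r$. Then a basis of $G^{\mathrm{ab}}\otimes\bbQ$ and a fundamental
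domain determine a decomposition $\cC\cong\cE\oplus\bigoplus_{j=1}^r\Consv$.
\end{corollary}

\begin{proof}
We have $\Hom(G,\Consv)=\Hom_\bbQ(G^{\mathrm{ab}}\otimes\bbQ,\Consv)$.
\end{proof}

\end{document}
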